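# A decomposition of the cohomology of BPU(n)

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every prime $p$ we decompose $H^*(BPU(n);\mathbb Z_p)$ into shifted copies of modules that do not depend on $n$, with explicit multiplicities. This determines the integral cohomology groups of $BPU(n)$ for squarefree $n$, reduces all $n$ to prime powers, and gives an asymptotic formula for the torsion. For odd $p$ dividing $n$ we determine exactly which mod $p$ Chern classes of the conjugation representation vanish. These results correct and strengthen theorems of Gu, stated for $n=p^m$ modulo nilpotent elements. We also prove a conjecture of Fan on detection by elementary abelian subgroups.

## 1. Introduction

Fix a prime $p$. Let $\mathfrak b\in H^3(BPU(n);\mathbb Z)=\mathbb Z/n$ be the Brauer class, pulled back from $\mathcal K=K(\mathbb Z,3)$. For odd $p$ put
$$\nu_0=\mathfrak b,\qquad \nu_i=P^{p^{i-1}}\cdots P^1\mathfrak b,\qquad \alpha_i=\beta\nu_i .$$
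We also write $\alpha_i$ for the integral Bockstein of $\nu_i$. Let $\gamma_i$ be the mod $p$ Chern classes of the conjugation representation $\operatorname{End}(\mathbb C^n)$.

### Previous results

Gu [G] takes $p$ odd and $n=p^m$, and works modulo the nilradical $\mathcal N$ of the mod $p$ cohomology. His three main theorems state the following.

- **(G1)** $\gamma_i\in\mathcal N$ if $i$ is odd, or if $i>n^2-n$ and $n^2-i$ is not a power of $p$.
- **(G2)** Modulo $\mathcal N$, the classes $\alpha_i$ and $\gamma_{n^2-p^j}$ satisfy the relations of the polynomial invariants of $Sp_{2m}(\mathbb F_p)$.
- **(G3)** Modulo $\mathcal N$, the ideal generated by reductions of torsion classes equals the ideal $(\alpha_1,\dots,\alpha_{2m-1})$ of the subalgebra generated by these $\alpha_i$ and the $\gamma_{n^2-p^j}$ with $m\le j<2m$.

The proofs assume that $PU(p^m)$ has only one conjugacy class of maximal nontoral elementary abelian $p$-subgroups. This is false for $m\geq2$, and §7 shows that **all three statements fail for every $m\ge 2$**.

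The integral cohomology is known for $n=p$ [V] and $n=4$ [F2]. The mod 2 cohomology is known for $n\equiv2\pmod 4$ (Kono–Mimura and Toda; see [T]). For general $n$, the quotient by torsion is the ring of Weyl invariants [CG]. To my knowledge, the torsion has been computed for general $n$ only in bounded ranges of degrees [FZZZ, GZZZ, F3].

For odd $p$, the mod $p$ cohomology is detected by elementary abelian subgroups when $n=p$ [VV], and is not when $n=p^2$ [F1]. Fan conjectures that detection fails whenever $p^2\mid n$ [F1, Conjecture 1.3].

### New results

Let $R_k\subset\mathbb F_p[x_1,\dots,x_k]$ be the subring generated by the differences $x_a-x_b$, graded by polynomial degree. Put
$$\partial z=\sum_{\sigma\in\Sigma_k}\sigma\Big(\frac{z}{\prod_{a<b}(x_b-x_a)}\Big),\qquad J_k=\partial R_k .$$
Then $J_k$ is an ideal of $R_k^{\Sigma_k}$. We write $\mathbb Z_p$ for the $p$-adic integers, and $[-d]$ raises degrees by $d$.

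**Theorem A.** For every prime $p$ there are graded $H^*(\mathcal K;\mathbb Z_p)$-modules $\mathcal Y_0=\mathbb Z_p,\ \mathcal Y_1,\ \mathcal Y_2,\dots$ such that, for every $n\ge1$,
$$H^*(BPU(n);\mathbb Z_p)\cong\bigoplus_{p^r\mid n}\ \bigoplus_{i\ge0}\mathcal Y_r[-2p^{2r}i]^{\oplus\dim (J_{n/p^r})_i}.$$

For $n=p^m$, the subgroup used in [G] sees only the term $r=m$. The next theorem replaces (G3). Let $\operatorname{Tors}(n)$ be the $p$-primary torsion of $H^*(BPU(n);\mathbb Z)$.

**Theorem B.**

1. Let $n=pk$ with $p\nmid k$. Then $\operatorname{Tors}(n)$ is the ideal $(\mathfrak b,\alpha_1)$ of $H^*(BPU(n);\mathbb Z_p)$, where $\alpha_1=\mathfrak b^2$ if $p=2$. It is an $\mathbb F_p$-vector space with Poincaré series
$$\frac{t^3+t^{2p+2}}{(1-t^{2p+2})(1-t^{2p^2-2p})\prod_{i=2}^k(1-t^{2p^2i})}.$$

2. Put $\Pi_n(t)=\prod_{i=2}^n(1-t^i)^{-1}$, and define $a_n\in\mathbb Z[[t]]$ recursively by $\Pi_n(t)=\sum_{p^r\mid n}a_{n/p^r}(t^{p^{2r}})\Pi_{p^r}(t)$. Let $\langle n\rangle=\sum_i[H^i(BPU(n);\mathbb Z_p)]t^i$, with coefficients in the direct-sum Grothendieck group of finitely generated $\mathbb Z_p$-modules. Then
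$$\langle n\rangle=\sum_{p^r\mid n}a_{n/p^r}(t^{2p^{2r}})\,\langle p^r\rangle .$$

3. Let $p$ be odd and $n=pk$, with $k$ arbitrary and $(p,n)\ne(3,9)$. Then
$$\sum_{i\le d}\log_p|\operatorname{Tors}(n)^i|=\frac{d^{k+1}}{2p(p^2-1)(2p^2)^{k-1}\,k!\,(k+1)!}+O(d^k).$$

The ranks of the cohomology groups are given by $\Pi_n(t^2)$. So part 1 determines every group $H^i(BPU(n);\mathbb Z)$ for squarefree $n$.

The next two theorems replace (G1) and (G2). Neither is taken modulo $\mathcal N$.

**Theorem C.** Let $p$ be odd and $n=p^mk$, with $m\ge1$ and $p\nmid k$. For $0\le j\le n^2$ the following are equivalent:

- (i) $\gamma_{n^2-j}\ne0$.
- (ii) $\gamma_{n^2-j}$ is not nilpotent.
- (iii) $j\equiv n\pmod 2$, and either $j\ge pk$, or $j=d+(p-1)e$ for some $k\le d\le k^2$ and $e\ge0$ with $p\nmid\binom de$.

For $n=p^m$, condition (iii) says that $j=1$, or $j$ is odd and $j\ge p$.

**Theorem D.** Let $p$ be odd, $n=p^m>1$ and $c=\gamma_{n^2-1}$. Then $c\gamma_i=0$ unless $n^2-i$ is a power of $p$. Restriction to the subgroup $A_m\cong(\mathbb Z/p)^{2m}$ of [G] becomes injective after inverting $c$, and
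$$H^*(BPU(n);\mathbb F_p)[c^{-1}]=\mathbb F_p[\alpha_1,\dots,\alpha_{2m},D^{-1}]\otimes\Lambda(\nu_0,\dots,\nu_{2m-1}).$$
Here $D$ is the Pfaffian of the alternating matrix with entries $\alpha_{j-i}^{p^i}$ for $0\le i<j<2m$. In particular, all relations among the symplectic invariants hold as equalities in this ring.

Finally, we prove Fan's conjecture and its converse.

**Theorem E.** For odd $p$, the ring $H^*(BPU(n);\mathbb F_p)$ is detected by elementary abelian $p$-subgroups if and only if $p^2\nmid n$.

I do not compute the modules $\mathcal Y_r$ for $r\ge2$. The proof of Theorem A adapts the idea of Karpenko's upper motives [K] to local systems on $\mathcal K$. Stratifying a representation by orbit type, as in Lemma 3, is a standard method, used for $PGL_p$ by Vezzosi and Vistoli [V].

## 2. Flag bundles

Coefficients are $\mathbb Z_p$ unless stated otherwise, and $q=p^r$ always denotes a power of $p$.

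For $\lambda=(\lambda_1,\dots,\lambda_l)$ put $G(\lambda)=(\prod U(\lambda_i))/S^1$ and $B(\lambda)=BG(\lambda)$. Zero entries are omitted, and $q^{\times k}$ denotes $k$ entries equal to $q$. The central extension gives a map $B(\lambda)\to\mathcal K$ with fibre $\prod BU(\lambda_i)$. The space $B(\lambda,\mu)$ is the homotopy fibre product of $B(\lambda)$ and $B(\mu)$ over $\mathcal K$. Note that $B(n)=BPU(n)$ and that $B(1)$ is contractible.

Call the standard representations of the factors $U(\lambda_i)$ *blocks*. For blocks $V,W$, there is a vector bundle $\operatorname{Hom}(V,W)$ on $B(\lambda)$. Let $\Gamma_{V,W}(X)=\prod(X+\text{Chern roots})$ be its Chern polynomial, and let $s(V,W)=\Gamma_{V,W}(0)$ be its Euler class.

Subdividing a block gives a flag bundle, whose Gysin map we denote by $\int$. Let $c(V)$ be the coefficient of $X$ in $\Gamma_{V,V}$. It vanishes wherever $V$ splits properly, because $\operatorname{End}V$ then has two trivial summands.

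Let $A=A_r\cong(\mathbb Z/p)^{2r}\subset PU(q)$ be generated by tensor products of the clock and shift matrices. It acts on $\operatorname{End}(\mathbb C^q)$ by the regular representation. The mod $p$ Chern polynomial of this representation is Dickson's additive polynomial $f(X)=f_r(X)$. Its coefficients at $X,X^p,\dots,X^{q^2}$ are nonzero polynomials, so they are non-zero-divisors in $H^*(BA;\mathbb F_p)$.

Let $L_1,\dots,L_k$ be the coordinate characters of the torus $T^k$, and put $t_a=c_1(L_a)$. The blocks $V_a=\mathbb C^q\otimes L_a$ define homomorphisms
$$A\times T^k\to G(q^{\times k})\subset PU(qk).$$
Write $\bar w\in H^*(BA;\mathbb F_p)[t_1,\dots,t_k]$ for the pullback of a class $w$, and put $u_a=f(t_a)$. Then
$$\overline{\Gamma_{V_a,V_b}}(X)=f(X)+u_b-u_a. \tag{2.1}$$
In particular, $c(V_a)w=0$ implies $\bar w=0$.

The group $A\times\mu_p^k$ has exactly $k!$ fixed points on the flag manifold $PU(qk)/G(q^{\times k})$, namely the orderings of the blocks. Restriction from $A\times T^k$ to this group is injective mod $p$. The localization formula therefore gives
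$$\overline{\textstyle\int w}=\sum_{\sigma\in\Sigma_k}\sigma\Big(\frac{\bar w}{\prod_{a<b}(u_b-u_a)}\Big),\qquad w\in H^*(B(q^{\times k})). \tag{2.2}$$

For homogeneous $z\in R_k$, define $z(s)$ by lifting its coefficients to $\mathbb Z$ and substituting $s(V_1,V_a)$ for $x_a-x_1$. For $y\in H^*(B(q))$, let $y(V_1)$ be its pullback along the first block. Then
$$\varphi_z(y):=\int y(V_1)\,z(s)\qquad\text{satisfies}\qquad\overline{\varphi_z(y)}=\bar y\cdot(\partial z)(u_1,\dots,u_k). \tag{2.3}$$

We need two facts about $J_k$.

- If $p\nmid k$, then $J_k=R_k^{\Sigma_k}$, a polynomial ring on generators of degrees $2,\dots,k$. Indeed, $\mathbb F_p[x]=R_k[\sum x_a]$ and $\partial(\prod x_a^{a-1})=1$, so $1\in J_k$.
- If $p$ is odd, then $J_k\ne0$. Indeed, $\Sigma_k$ acts faithfully on $R_k$, and distinct automorphisms are linearly independent.

**Lemma 1.** The Gysin image contains $1$ for each of the following bundles:

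- (a) $B(q^{\times k})\to B(qk)$, when $p\nmid k$;
- (b) $B(q,q^{\times k})\to B(q,qk)$, for every $k$.

Hence these Gysin maps are surjective and the corresponding pullbacks are split injective.

*Proof.* By (2.2), each of the following classes has an integral of degree zero that is $1$ mod $p$. In case (a) take $z(s)$ with $\partial z=1$. In case (b) take $\prod_a s(V_0,V_a)^{a-1}$, where $V_0$ is the extra block. The last assertion follows from the projection formula. ∎

For odd $p$ and $p^r\mid n$, let $E_r\subset PU(n)$ be the image of $A_r\times\mu_p^{n/p^r}$. It has rank $2r+n/p^r-1$. Every elementary abelian $p$-subgroup is conjugate into some $E_r$ [Gr, Theorem 3.1; AGMV, Theorem 8.5]. By Quillen [Q], a mod $p$ class vanishing on all $E_r$ is nilpotent.

## 3. Proof of Theorem A

### 3.1 Local systems

Let $\mathcal D(Z)$ be the homotopy category of $\infty$-local systems of complexes of $\mathbb Z_p$-modules on a connected space $Z$. Equivalently, it is the derived category of $C_*(\Omega Z;\mathbb Z_p)$. We use the following standard facts (see [MS]).

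- A map $g$ gives adjoint functors $g^*,g_*$, with base change for homotopy pullback squares.
- Isomorphisms are detected on stalks, and idempotents split.
- For a flag bundle $g$, every morphism $g_*\mathbb Z_p\to\mathbb Z_p[d]$ has the form $y\mapsto\int wy$. This is fibrewise Poincaré duality.

All our objects have *finite type*: their stalk cohomology is bounded below and finitely generated in each degree. All our sums are *locally finite*: for each $d$, only finitely many terms have stalk cohomology in degrees $\le d$. Such sums are also products, so they commute with $g^*$ and $g_*$.

**Lemma 2.** Let $Z$ be $\mathcal K$ or some $B(\lambda)$. Every finite type object $M\in\mathcal D(Z)$ is a sum of objects with local endomorphism rings. If an object $N$ with local endomorphism ring is a summand of $\bigoplus M_i$, then it is a summand of some $M_i$.

*Proof.* Since $Z$ is simply connected and of finite type, each $\operatorname{End}(\tau^{\le d}M)$ is a finite $\mathbb Z_p$-algebra. The $\lim^1$ terms vanish by compactness, so $\operatorname{End}M=\lim_d\operatorname{End}(\tau^{\le d}M)$ is a profinite ring. In a profinite ring, $1$ is a convergent sum of orthogonal idempotents with local corner rings [Ga, IV.3]. Convergence makes the resulting sum of objects locally finite.

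For the second assertion, write $\mathrm{id}_N$ as a finite sum of maps factoring through individual $M_i$, plus a map that is zero on the lowest stalk cohomology group of $N$. The last map is not a unit, so one of the others is. ∎

Let $M(\lambda)\in\mathcal D(\mathcal K)$ be the pushforward of $\mathbb Z_p$ from $B(\lambda)$. Thus $H^*(\mathcal K;M(\lambda))=H^*(B(\lambda))$.

Decompose $M(p^r)$ by Lemma 2. Let $Y_r$ be the summand whose stalk has $H^0\ne0$, and put
$$\mathcal Y_r=H^*(\mathcal K;Y_r).$$
No two shifts of these objects are isomorphic. The lowest degree determines the shift, and $\mathfrak b$ times a generator of $\mathcal Y_r^0$ has order $p^r$.

For an endomorphism $\theta$ of $M(q)$, let $\chi(\theta)\in\mathbb F_p$ be the reduction of $\theta(1)\in H^0(B(q))=\mathbb Z_p$. Since $\operatorname{End}Y_r$ is local, the $Y_r$-component of $\theta$ is invertible exactly when $\chi(\theta)\ne0$.

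### 3.2 Stratification by rank

Let $V,W$ be the blocks of $B(a,b)$, and let $\pi:B(a,b)\to B(b)$ forget $V$. For $0\le\rho\le\min(a,b)$, let
$$g_\rho:B(a-\rho,\rho,b-\rho)\to B(b)$$
take the sum of the last two blocks.

**Lemma 3.** There are morphisms $\theta_\rho:g_{\rho*}\mathbb Z_p[-2(a-\rho)(b-\rho)]\to\pi_*\mathbb Z_p$ such that the maps $s(V,W)^i\theta_\rho$, for $i\ge0$ and $\rho\ge1$, exhibit $\pi_*\mathbb Z_p$ as a direct sum in $\mathcal D(B(b))$. If $a\le b$, then $\theta_a(1)=1$.

*Proof.* Let $F_\rho\to B(a,b)$ be the bundle of pairs of subspaces $K\subset V$ and $I\subset W$ of dimensions $a-\rho$ and $\rho$. Define
$$\theta_\rho(y)=\int_{F_\rho}y(K,I,W/I)\cdot e\big(\operatorname{Hom}(V,W)/\operatorname{Hom}(V/K,I)\big).$$

The stalk of $\pi_*\mathbb Z_p$ is the $U(a)$-equivariant cochain complex of $\operatorname{Hom}(\mathbb C^a,\mathbb C^b)$. Filter it by supports in the closed sets $\{\text{rank}\le\rho\}$. The stratum of rank $\rho$ has complex codimension $(a-\rho)(b-\rho)$, and its Borel construction is the fibre of $g_\rho$.

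On stalks, $\theta_\rho$ is pullback to the total space of $\operatorname{Hom}(V/K,I)$ followed by proper pushforward. This total space maps onto $\{\text{rank}\le\rho\}$, and it does so isomorphically over the stratum of rank $\rho$. So $\theta_\rho$ lifts to the $\rho$-th step of the filtration and induces the Thom isomorphism onto the $\rho$-th graded piece.

It follows that $\bigoplus_{\rho\ge0}\theta_\rho$ is an isomorphism. Now $g_0=\pi$, and $\theta_0$ is multiplication by $s(V,W)$, which has positive degree. Iterating gives the direct sum. For $\rho=a\le b$ the proper map is birational, so $\theta_a(1)=1$. ∎

**Corollary 4.**

- (a) $M(\lambda)$ is a sum of shifts of objects $M(d)$ with $d\mid\gcd(\lambda)$.
- (b) If $W,V_1,\dots,V_l$ are the blocks of $B(q^{\times(l+1)})$, then
$$H^*(B(q^{\times(l+1)}))=H^*(B(q))[s(W,V_1),\dots,s(W,V_l)]\oplus L,$$
where $H^*(B(q))$ is pulled back along $W$. The group $L$ is killed by $c(W)$ and is a sum of shifts of groups $H^*(B(d))$, with $d$ a proper divisor of $q$.

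*Proof.* Base change of Lemma 3 decomposes $M(a,b,\mu)$ into shifts of $M(a-\rho,\rho,b-\rho,\mu)$ with $\rho\ge1$. Part (a) follows by induction on the sum of the entries.

For (b), take $a=b=q$ and add one block at a time. The terms $\rho=q$ give the powers of $s(V_a,W)=\pm s(W,V_a)$. In all other terms $W$ splits properly. ∎

### 3.3 Linear functionals

Let $n=qk$. Map $BT^k$ to $B(q,n)$ using the blocks $\mathbb C^q$ and $\mathbb C^q\otimes(L_1\oplus\dots\oplus L_k)$. For a class $w$ on $B(q,n)$ or $B(n)$, write $w|_T\in\mathbb F_p[t_1,\dots,t_k]$ for its pullback mod $p$.

**Lemma 5.** Let $\ell:H^*(B(q,n))\to H^{*-d}(B(q))$ be $H^*(B(q))$-linear. If $w$ has degree $d$ and $w|_T=0$, then $\ell(w)\in p\mathbb Z_p$.

*Proof.* By Lemma 1(b), $\ell$ extends linearly to $H^*(B(q,q^{\times k}))$. Let $W$ be the first block. By Corollary 4(b),
$$w=g\big(s(W,V_1),\dots,s(W,V_k)\big)+w_1+w_2 .$$
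Here $g$ is a polynomial over $\mathbb Z_p$, the class $w_1$ lies in the ideal generated by $H^{>0}(B(q))$, and $c(W)w_2=0$.

We have $w_1|_T=0$, and $\ell(w_1)=0$ for degree reasons. Since $c(W)$ restricts to a non-zero-divisor on $A\times T^k$, we have $w_2|_T=0$. Also $c(W)\ell(w_2)=0$, which forces $p\mid\ell(w_2)$. Finally, $0=w|_T=g(t_1^{q^2},\dots,t_k^{q^2})$, so $p\mid g$. ∎

### 3.4 The indecomposable summands

**Proposition 6.** $M(n)$ is a sum of shifts of the $Y_r$ with $p^r\mid n$.

*Proof.* We use induction on $n$, together with Lemma 2. Write $n=qk$ with $p\nmid k$. If $k>1$, then $M(n)$ is a summand of $M(q^{\times k})$ by Lemma 1(a), and Corollary 4(a) applies.

Now let $n=q=p^r$, and write $M(q)=Y_r\oplus N$. Let $h:B(q)\to\mathcal K$ be the structure map. Then $h^*N$ is a summand of $h^*M(q)=\pi_*\mathbb Z_p$, where $\pi:B(q,q)\to B(q)$.

We claim that $h^*N$ has no summand $\mathbb Z_p[-d]$. Such a summand would give a class
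$$w\in H^d(B(q);h^*N)\subset H^d(B(q,q))$$
and a functional $\ell$ as in Lemma 5, with $k=1$ and $\ell(w)=1$.

The restriction $w\mapsto w|_T$ factors through the morphism $M(q)\to M(1)$ induced by the centre $U(1)\subset U(q)$. This morphism vanishes on $N$. Indeed, $M(1)$ is pushed forward from a point, so a morphism $N\to M(1)$ is a morphism from the stalk of $N$ to $\mathbb Z_p$. That stalk has free cohomology in positive degrees only. Hence $w|_T=0$, contradicting Lemma 5. This proves the claim.

By Lemma 3, each indecomposable summand of $h^*N$ is therefore a summand of a shift of $g_{\rho*}\mathbb Z_p$ with $0<\rho<q$.

The unit $N\to h_*h^*N$ is split injective. This holds for $M(q)=h_*\mathbb Z_p$ by the triangle identity, and it passes to summands. So each indecomposable summand of $N$ is a summand of a shift of $M(q-\rho,\rho,q-\rho)$ with $0<\rho<q$. Corollary 4(a) and induction finish the proof. ∎

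### 3.5 The multiplicities

Let $n=qk$, where $q=p^r$ is now any power of $p$ dividing $n$. Since $\operatorname{End}Y_r$ is local with residue field $\mathbb F_p$, the multiplicity of $Y_r[-d]$ in $M(n)$ is the rank of the pairing
$$(\varphi,\psi)\longmapsto\chi(\psi\varphi)=\psi(\varphi(1))\bmod p,$$
where $\varphi:M(q)[-d]\to M(n)$ and $\psi:M(n)\to M(q)[-d]$. We compute this rank in three steps.

**Step 1: the pairing depends on $\varphi$ only through $\varphi(1)|_T$.** Pull $\psi$ back to $B(q)$ and then restrict to the diagonal of $B(q,q)$. This gives an $H^*(B(q))$-linear map $H^*(B(q,n))\to H^{*-d}(B(q))$ that agrees with $\psi$ on classes from $B(n)$. Apply Lemma 5.

**Step 2: every linear functional of $\varphi(1)|_T$ comes from some $\psi$.** Tensor product defines a map $B(q)\times BT^k\to B(n)$ over $\mathcal K$. It induces a morphism
$$M(n)\to M(q)\otimes H^*(BT^k).$$
Compose this with functionals on $H^d(BT^k)$.

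**Step 3: the classes $\varphi(1)|_T$ are exactly the classes $g(t_1^{q^2},\dots,t_k^{q^2})$ of degree $d$ with $g\in J_k$.** The formula for $\varphi_z$ in (2.3) defines a morphism in $\mathcal D(\mathcal K)$, so all these classes occur.

Conversely, any $\varphi$ is adjoint to a morphism $\pi_*\mathbb Z_p\to\mathbb Z_p[d]$ in $\mathcal D(B(n))$, where $\pi:B(q,n)\to B(n)$. Precompose it with $\theta_q$, which preserves $1$. The map $g_q:B(q,n-q)\to B(n)$ is a Grassmann bundle, so Poincaré duality gives $\varphi(1)=\int w$ for some class $w$ on $B(q,n-q)$.

By Lemma 1(b), we can then write $\varphi(1)=\int w'$ with $w'$ on $B(q^{\times k})$. By Corollary 4(b), the class $\overline{w'}$ is a sum of terms $\bar y\,z(u)$ with $y\in H^*(B(q))$ and $z\in R_k$. Apply (2.2) and restrict to $T^k$. There $\bar y$ becomes a constant and $u_a$ becomes $t_a^{q^2}$. This completes Step 3.

So the multiplicity is $\dim(J_k)_i$ if $d=2q^2i$, and zero otherwise. Together with Proposition 6, this gives
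$$M(n)\cong\bigoplus_{p^r\mid n}\bigoplus_{i\ge0}Y_r[-2p^{2r}i]^{\oplus\dim(J_{n/p^r})_i}. \tag{3.1}$$
Taking cohomology proves Theorem A. ∎

**Supplement.** For each $r$, choose homogeneous elements $z$ such that the $\partial z$ form a basis of $J_{n/p^r}$. For each $r$ and $d$, choose any morphisms $\psi_z$ dual to the $\varphi_z$ under the pairing. Then *the $\psi_z$ are jointly injective on $H^*(B(n);\mathbb F_p)$.*

To see this, project them to the $Y_r$, obtaining a map $\Psi$ from $M(n)$ to the right side of (3.1). On any finite subsum, the matrix $(\psi_z\varphi_{z'})$ is the identity modulo the radical, so it is invertible. Hence $\Psi$ is surjective on mod $p$ stalk cohomology. By (3.1) the dimensions agree, so $\Psi$ is an isomorphism.

## 4. Proof of Theorem B

**Part 1.** For $n=p$ odd, the assertion is [V, Theorems 3.4 and 3.6]. For $n=2$ it follows from $H^*(BSO(3);\mathbb Z)=\mathbb Z[p_1,\mathfrak b]/(2\mathfrak b)$.

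By Theorem A, the torsion of $\mathcal Y_1$ is therefore $\operatorname{Tors}(p)$, and it equals $\mathfrak b\mathcal Y_1+\alpha_1\mathcal Y_1$. Now apply Theorem A to $n=pk$, where $J_k$ has Hilbert series $\Pi_k$.

**Part 2.** Let $j_n(t)$ be the Hilbert series of $J_n$. Since $j_1=1$, there are unique series $a'_n$ with
$$j_n(t)=\sum_{p^i\mid n}a'_{n/p^i}(t^{p^{2i}})\,j_{p^i}(t).$$
Substitute this into Theorem A and collect the terms with $r+i=l$. Using Theorem A for $p^l$, we get
$$\langle n\rangle=\sum_{p^l\mid n}a'_{n/p^l}(t^{2p^{2l}})\langle p^l\rangle.$$
Taking ranks shows that the $a'_n$ satisfy the recursion that defines the $a_n$.

**Part 3.** Take $q=p$, and consider the map $w\mapsto\bar w$ on $\operatorname{Tors}(n)$.

*The image.* The group $\operatorname{Tors}(p)$ is elementary, so it injects into mod $p$ cohomology. It vanishes on the maximal torus, so it injects into $H^*(BA_1;\mathbb F_p)$ by [VV].

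By Corollary 4(b), the torsion of $H^*(B(p^{\times k}))$ maps isomorphically onto $\operatorname{Tors}(p)\otimes R_k$, with $R_k$ written in the variables $u_a$. By symmetry and (2.3), the image of $\operatorname{Tors}(n)$ lies between
$$\operatorname{Tors}(p)\otimes J_k\qquad\text{and}\qquad\operatorname{Tors}(p)\otimes R_k^{\Sigma_k}.$$
As $J_k\ne0$, the Hilbert series of $J_k$ and $R_k^{\Sigma_k}$ both have leading term $1/(k!(1-t)^{k-1})$ at $t=1$. The $u_a$ have degree $2p^2$. Combining this with the series for $\operatorname{Tors}(p)$, both bounds have the growth stated in part 3.

*The kernel.* Classes in the kernel vanish on $B(p^{\times k})$, so they are killed by the ideal $F=\int H^*(B(p^{\times k}))$. The ring $H^*(B(n))$ is Noetherian, and $H^*(BE_r;\mathbb F_p)$ is finite over it [Q]. So the kernel is a finitely generated module, killed by $F$ and by a power of $p$.

By Quillen's theorem, it suffices to show that on each $E_r$ the zero set of $F$ has dimension at most $k$. The kernel then contributes only $O(d^k)$.

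For $r\ge2$, the rank $2r+n/p^r-1$ is at most $k$ unless $(p,n)=(3,9)$.

For $r=1$, the rank is $k+1$, and $F$ contains a class restricting to a nonzero polynomial, by (2.3).

For $r=0$, the restriction of $F$ contains $J_n$. Given a point $(x_a)\in\overline{\mathbb F}_p^{\,n}$, put $h(X)=\prod(X-x_a)$. For any polynomial function $g$ on monic polynomials of degree $n$, consider
$$\sum_a\frac{g(h(\,\cdot+x_a))}{h'(x_a)}=\pm\,\partial\Big(g(h(\,\cdot+x_1))\prod_{a\ge2}(x_a-x_1)^{a-2}\Big)\in J_n\otimes\overline{\mathbb F}_p .$$
By Lagrange interpolation, its value is the coefficient of $X^{n-1}$ in the remainder of $g(h(\,\cdot+X))$ modulo $h(X)$.

Suppose the stabilizer scheme of $h$ under translation is trivial. Orbits of unipotent groups on affine varieties are closed, so $X\mapsto h(\,\cdot+X)$ is a closed immersion. We can then choose $g$ with $g(h(\,\cdot+X))=X^{n-1}$, and the value is $1$.

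Otherwise the stabilizer contains a subgroup scheme of order $p$, and $h$ is a polynomial in $X^p+aX$ for some $a$. Such $h$ depend on $k+1$ parameters, hence on $k$ parameters modulo translation. ∎

## 5. Proof of Theorem E

Let $\mathcal U(n)\subset H^*(B(n);\mathbb F_p)$ consist of the classes vanishing on all elementary abelian $p$-subgroups. We have $\mathcal U(1)=0$, $\mathcal U(p)=0$ by [VV], and $\mathcal U(p^2)\ne0$ by [F1, Theorem 1.2].

The morphisms $\psi$ of Step 2 in §3.5 send $\mathcal U(n)$ into $\mathcal U(q)$. This is because, for $E$ elementary abelian, the cohomology of $B(E\times T^k)$ is detected on $E\times\mu_p^k$. If $p^2\nmid n$, the Supplement therefore gives $\mathcal U(n)=0$.

Now let $n=qk$ with $q=p^2$. Choose $z\in R_k$ with $\partial z\ne0$, and choose $\psi$ with $\chi(\psi\varphi_z)=1$. Apply the Supplement to $M(p^2)$, using $\psi\varphi_z$ for $r=2$ and the morphisms of Step 2 for $r\le1$. The latter kill $\mathcal U(p^2)$. Hence $\varphi_z$ is injective on $\mathcal U(p^2)$.

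It remains to show that $\varphi_z(y)\in\mathcal U(n)$ for $y\in\mathcal U(p^2)$. Let $E\subset PU(n)$ be elementary abelian, and let $C$ be the centralizer in $U(n)$ of its preimage. Each component of the fixed set of $E$ on the flag manifold has the form $C/C'$, where $C'$ is a product of unitary groups.

The restriction of $y(V_1)$ to $BE\times C/C'$ is pulled back from $B(E\times C')$. The cohomology of that space is detected by elementary abelian subgroups, so this restriction is zero. The localization formula now gives $\varphi_z(y)|_E=0$. ∎

## 6. Proof of Theorem C

From now on $p$ is odd and coefficients are $\mathbb F_p$.

### 6.1 Non-nilpotence

**Lemma 7.** For $0\le d\le\binom l2$, the component $\kappa_{2d}$ of degree $2d$ of $\prod_{a<b}(1-(x_a-x_b)^2)\in\mathbb F_p[x_1,\dots,x_l]$ is nonzero.

*Proof.* If $d\ge l$, taking the coefficient of $x_l^{2(l-1)}$ reduces $(l,d)$ to $(l-1,d-l+1)$. So we may assume $1\le d\le l-1$.

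Suppose $p\mid l$. Set one variable equal to $x$, set $p-1$ variables equal to $0$, and set $p$ variables equal to each of $y_1,\dots,y_{l/p-1}$. The product becomes $(1+x^2+\dots+x^{2p-2})\Theta^p$, where
$$\Theta=\prod_a(1-(y_a-x)^2)(1-y_a^2)^{p-1}\prod_{a<b}(1-(y_a-y_b)^2)^p .$$
Write $d=d_0+pd_1$ with $0\le d_0<p$, so that $d_1\le l/p-1$. The component of degree $2d$ is $x^{2d_0}\Theta_{2d_1}^p$. It is nonzero because $x^{d_1}y_1\cdots y_{d_1}$ has coefficient $2^{d_1}$ in $\Theta$.

Suppose $p\nmid l$ and $\kappa_{2d}=0$. Put $Q(X)=\sum_{i<d}\kappa_{2i}X^{2d-1-2i}$. Logarithmic differentiation shows that the derivative of $\kappa_{2d}$ in $x_a$ is $-2\sum_bQ(x_a-x_b)$. Hence $\prod_a(X-x_a)$ divides $\sum_bQ(X-x_b)$.

Set $L=p\lfloor l/p\rfloor$ of the variables equal to $0$ and the others equal to $1$. Then $X^L$ divides $Q(X-1)$. Since $Q$ is odd, $(X^2-1)^L$ divides $Q$. Since $Q$ is monic of degree $2d-1$, this gives $L<d\le l-1$. By Lucas's theorem, $p\nmid\binom{l-1}d$. But this is, up to sign, the coefficient of $x_1^{2d}$ in $\kappa_{2d}$, a contradiction. ∎

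Let $\Gamma(X)=\sum_j\gamma_{n^2-j}X^j$ and $l=n/p^r$. By (2.1), on $A_r\times T^l$ we have
$$\bar\Gamma(X)=\prod_{a,b}(f_r(X)+u_b-u_a)=\sum_d\delta_{l,d}(u)\,f_r(X)^d, \tag{6.1}$$
where $\delta_{l,d}$ is homogeneous of degree $l^2-d$. By Lemma 7, $\delta_{l,d}\ne0$ exactly when $l\le d\le l^2$ and $d\equiv l\pmod2$.

The $u_a$ are algebraically independent over the polynomial part of $H^*(BA_r)$. So $\gamma_{n^2-j}$ is not nilpotent whenever $X^j$ occurs in $f_r^d$ for some such $d$.

Now assume (iii) of Theorem C.

- The monomial $X^j$ always occurs in $f_r^j$. The intervals $[l,l^2]$ for $l=pk,\dots,p^mk$ cover $[pk,n^2]$, which handles $j\ge pk$.
- Taking $l=k$ handles $k\le j\le k^2$.
- In the remaining case $k^2<j<pk$, so $k<p$ and $j<p^2$. Only the terms $X$ and $X^p$ of $f_m$ matter, and $X^{d+(p-1)e}$ occurs in $f_m^d$ when $p\nmid\binom de$.

So (iii) implies (ii), and clearly (ii) implies (i).

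### 6.2 Vanishing

By Lemma 1(a),
$$\text{if $V$ has rank $p^vw'$ with $p\nmid w'$, then $X^{w'}$ divides $\Gamma_{V,V}(X)$.} \tag{6.2}$$
Indeed, after an injective pullback, $\operatorname{End}V$ has $w'$ trivial summands.

**Lemma 8.** For blocks $V_1,V_2,V_3$ of rank $q$, there are classes $z_w\in H^*(\operatorname{Gr}(w,V_2))[X,Y]$ such that
$$\Gamma_{V_1,V_3}(X+Y)=\Gamma_{V_1,V_2}(X)+\Gamma_{V_2,V_3}(Y)+\sum_{w=1}^{q-1}\int_{\operatorname{Gr}(w,V_2)}\Gamma_{V_1,V_2/I}(X)\,\Gamma_{I,V_3}(Y)\,z_w ,$$
where $I\subset V_2$ is the tautological subspace.

*Proof.* It suffices to treat $X=Y=0$, since we may then twist $V_2$ and $V_3$ by line bundles. Work in equivariant Chow groups for the complexification of $G(q,q,q)$.

On $\operatorname{Hom}(V_1,V_2)\times\operatorname{Hom}(V_2,V_3)$, composition $(\xi,\eta)\mapsto\eta\xi$ is a section of $\operatorname{Hom}(V_1,V_3)$. So $s(V_1,V_3)$ is pushed forward from $Z=\{\eta\xi=0\}$.

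For $0\le w\le q$, consider the vector bundle $\{(I,\xi,\eta):\operatorname{im}\xi\subset I\subset\ker\eta\}$ over $\operatorname{Gr}(w,V_2)$. These bundles map properly to $Z$. Together they form an equivariant envelope, since we can always take $I=\operatorname{im}\xi$. Their Chow groups therefore surject onto those of $Z$ [V, §4]. This gives
$$s(V_1,V_3)=\sum_{w=0}^q\int_{\operatorname{Gr}(w,V_2)}s(V_1,V_2/I)\,s(I,V_3)\,z_w ,$$
where $z_0$ and $z_q$ are integers for degree reasons.

Apply the cycle map and restrict to $A\times T^3$. The middle terms vanish there, because they are killed by $c(V_2)$. By (2.1), $z_0\equiv z_q\equiv1\pmod p$. ∎

Take $V_1=V_2=V_3=V$ in Lemma 8. The integrand is divisible by $\Gamma_{V/I,V/I}(X)\Gamma_{I,I}(Y)$. For $0<w<q$, the prime-to-$p$ parts of $w$ and $q-w$ have sum at least $p$. By (6.2), the sum in Lemma 8 therefore lies in the ideal $(X,Y)^p$. Comparing coefficients of $X^{j-1}Y$ for $1<j<p$ gives
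$$\Gamma_{V,V}(X)\equiv c(V)X\pmod{X^p}. \tag{6.3}$$

Lemma 8 also shows that $\Gamma_{V,V}$ is additive modulo Gysin images from proper Grassmannians of $V$. Those images are killed by $c(V)$. This proves the first assertion of Theorem D.

**Lemma 9.** If $V$ and $W$ are blocks of the same rank $q$, then $c(V)=c(W)$.

*Proof.* On the projective bundle $\mathbb P(\operatorname{Hom}(V,W))$, the formula $\xi\mapsto\xi^*\xi/\operatorname{tr}(\xi^*\xi)-1/q$ defines a transverse section of the bundle of traceless Hermitian endomorphisms of $V$. Its zero set consists of the classes of unitary maps and is connected. Using $\xi\xi^*$ gives a transverse section for $W$ with the same zero set.

So the Euler classes of these two real bundles agree up to sign. The same holds on the base, since pullback to a projective bundle is injective. Their squares are $c(V)$ and $c(W)$, up to a common sign. ∎

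*Proof that (i) implies (iii).* The conjugation representation is self-dual, so $\gamma_i=0$ for odd $i$. By (6.2), $\gamma_{n^2-j}=0$ for $j<k$. If $k>p$, then $k^2>pk$ and nothing remains to prove. So let $k<p$ and $j<pk$.

Put $q=p^m$, and pull back injectively to $B(q^{\times k})$. Abbreviate $\Gamma_{ab}=\Gamma_{V_a,V_b}$ and $s_{ab}=s(V_a,V_b)=-s_{ba}$. Let $F$ be the sum of the Gysin images from all $\operatorname{Gr}(w,V_a)$ with $0<w<q$. By Lemma 9, $c=c(V_a)$ is independent of $a$, so $cF=0$.

Let $g(X)=cX+c'X^p+\cdots$ consist of the terms of $\Gamma_{11}$ whose exponents are powers of $p$. Apply Lemma 8 to $(V_a,V_a,V_b)$ with $Y=0$, and to $(V_a,V_b,V_b)$ with $X=0$. Together with the additivity of $\Gamma_{11}$ modulo $F$, this gives
$$\Gamma_{ab}(X)\equiv g(X)+s_{ab}\pmod F\qquad\text{for all }a,b.$$

By (6.3) we can write $\Gamma_{aa}=cX+X^pS_a$. Expand $\prod_a\Gamma_{aa}$ accordingly. One term is divisible by $X^{pk}$. Every other term has a factor $c$, so in those terms we may calculate modulo $F$. Hence
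$$\Gamma=\prod_{a,b}\Gamma_{ab}\equiv g^k\prod_{a<b}(g^2-s_{ab}^2)\pmod{X^{pk}} .$$
The right side is a linear combination of the $g^d$ with $k\le d\le k^2$. As $j<p^2$, the coefficient of $X^j$ in $g^d$ is zero unless $j=d+(p-1)e$ with $p\nmid\binom de$. ∎

## 7. The relations, and the statements (G1)–(G3)

Let $n=p^m$. Write $H^*(BA_m)=S\otimes\Lambda(a_i,b_i)$, where $S=\mathbb F_p[\xi_i,\eta_i]$ and $1\le i\le m$. Let $\Delta\in S$ be the Moore determinant of the $2m$ polynomial generators. We use the following facts from [G, §§2–5], which do not depend on the uniqueness assertion there.

- The normalizer of $A_m$ modulo $A_m$ is $Sp=Sp_{2m}(\mathbb F_p)$.
- Up to sign, $\alpha_j$ restricts to $h_j=\sum_i(\xi_i\eta_i^{p^j}-\xi_i^{p^j}\eta_i)$, and $\nu_j$ restricts to $\sum_i(a_i\eta_i^{p^j}-b_i\xi_i^{p^j})$.
- $D$ restricts to $\pm\Delta$, and $c$ restricts to $\Delta^{p-1}$.

By the Carlisle–Kropholler theorem [B, §8.3], $S^{Sp}[\Delta^{-1}]=\mathbb F_p[h_1,\dots,h_{2m},\Delta^{-1}]$, and these $h_j$ are algebraically independent.

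*End of the proof of Theorem D.* After inverting $\Delta$, the restrictions of $\nu_0,\dots,\nu_{2m-1}$ are invariant exterior generators over $S[\Delta^{-1}]$, since their coefficient determinant is $\pm\Delta$. Thus $H^*(BA_m)^{Sp}[c^{-1}]$ is the ring displayed in Theorem D, and restriction maps onto it.

For injectivity, let $\int$ be the Gysin map of $BA_m\to BPU(n)$, whose fibre is the closed oriented manifold $PU(n)/A_m$. Let $e$ be the Euler class of the adjoint representation. Localization gives
$$\Big(\int ey\Big)\Big|_{A_m}=\sum_{\sigma\in Sp}\sigma(y).$$
The group $Sp$ acts freely on $\operatorname{Spec}S[\Delta^{-1}]$. So for some $y\in S$ and $N\geq1$, this trace equals the restriction of $c^N$.

For $r<m$, the group $E_r$ is not conjugate into $A_m$. Indeed, it has a nonidentity element whose lifts have nonzero trace, and $A_m$ has none. So $\int ey$ vanishes on $E_r$, as does $c$.

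By Quillen's theorem, $c^N-\int ey$ is nilpotent. Hence a power of $c$ lies in the Gysin image. By the projection formula, that image annihilates the kernel of restriction to $A_m$. ∎

**Proposition 10.** For every odd $p$ and every $m\ge2$, each of (G1), (G2) and (G3) is false.

*Proof.* **(G1).** By Theorem C, $\gamma_{n^2-p-2}$ is not nilpotent. But $p+2<n$, and $p+2$ is not a power of $p$.

**(G2).** The case $i=1$ of the second family of relations in [G, Theorem 2] reads
$$\gamma_{n^2-p}\equiv\pm P_{m-1,m-1}(\alpha)^p\,\gamma_{n^2-p^{2m-1}}\pm P_{m-1,m}(\alpha)\pmod{\mathcal N}.$$
The polynomials $P_{i,j}$ do not depend on $m$. On $A_{m-1}$, the class $P_{m-1,m-1}(\alpha)$ restricts to the top Dickson invariant, which is nonzero [B, Theorem 8.3.11].

Restrict to $A_{m-1}\times T^p$, where the $\alpha_i$ do not involve the $t_a$, and compare the coefficients of $\delta_{p,2p-1}(u)$ using (6.1). On the left we get zero, because $X^p$ does not occur in $f^{2p-1}$. On the right we get a nonzero multiple of the coefficient of $X^{p^{2m-1}}$ in $f^pf^{p-1}$. Since $\deg f=p^{2m-2}$, that coefficient is the $p$-th power of the coefficient of $X^{p^{2m-3}}$ in $f$, which is nonzero.

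**(G3).** The class $\alpha_1\gamma_{2p^2}$ is the reduction of a torsion class. By (6.1), its restriction to $A_1\times T^{n/p}$ is a polynomial that involves the $t_a$. Its degree $4p^2+2p+2$ is less than $2(p^{2m}-p^{2m-1})$. In this degree the subalgebra in (G3) contains only polynomials in the $\alpha_i$, whose restrictions do not involve the $t_a$. ∎
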